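\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\Fout}{F_{\rm out}}
\newcommand{\Fin}{F_{\rm in}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact waveforms and sharp limits for probing the charge of compact objects with microlensed gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact object that microlenses a gravitational wave imprints its charge on the signal. A numerical forecast has suggested that the effective charge $Q$ of the lens can be bounded at the level of $10^{-3}$. We solve the diffraction integral of the charged lens exactly, as the sum of two convergent series, and determine how well $Q$ can be measured when the other parameters are also fitted. We prove that the Cram\'er--Rao error on a vanishing charge exceeds $0.82/\rho$ at signal-to-noise ratio $\rho$, for every lens mass, source position, waveform and detector. An error of $10^{-3}$ therefore needs $\rho>800$. For heavy lenses we derive an asymptotically exact formula for the mismatch, minimized over all lens and source parameters. The bound on a negative (braneworld) charge weakens in proportion to the lens mass, until no negative charge of any size can be excluded. A positive charge remains measurable, to order $\rho^{-2/3}$, through a wave from an inner Einstein ring that is not analytic in $Q$ and is missed by a Fisher analysis.
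\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gravitational waves (GWs) from compact binaries are now observed routinely, and the signals are searched for the effects of gravitational lensing. When the gravitational radius of the lens is comparable to the wavelength, diffraction modulates the waveform in a way that depends on the spacetime of the lens~\cite{NakamuraDeguchi,TakahashiNakamura}. The debate over GW231123~\cite{Cheung,Liu} has made it a practical question how much can be learned about a lens from one such signal.

Deka, Chakraborty, Kapadia, Shaikh and Ajith~\cite{Deka} proposed to measure its charge, that is, the coefficient $\mathcal Q$ of the inverse-square term in the metric. This coefficient is positive for an electric charge and can be negative for a braneworld black hole~\cite{Dadhich}. They derived the lensing potential, which depends on a dimensionless effective charge $Q$, and computed the magnification numerically, as no analytic solution was available. For an uncharged lens and signal-to-noise ratios (SNRs) up to $100$, they forecast bounds reaching $|Q|\lesssim10^{-3}$, best for their heaviest lenses. They judged the correlations of $Q$ with the other parameters to be weak, and varied $Q$ alone.

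Several related results are known. Diffraction integrals of power-law lenses have been expanded in series~\cite{Matsunaga,TambaloMethods}, and numerical magnifications can be interpolated by surrogate models~\cite{Surrogate}. Inverse-square corrections to the Newtonian potential have been treated perturbatively in three-dimensional wave optics~\cite{Carrillo,GaroffoloPoint}. Tambalo \emph{et al.}~\cite{TambaloHalo} stressed that two geometric images fix only two lens parameters, and that the corrections to geometric optics found by Takahashi~\cite{Takahashi} supply further ones. Recent numerical forecasts for dark matter around black holes accordingly compare the signal with a matched point lens~\cite{Choi,GaroffoloMimic}. We use the same idea of matching. To our knowledge, neither an exact solution for the charged lens nor a proven limit on the measurement of its charge has been given.

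Here we obtain both, within the model of Ref.~\cite{Deka}. The magnification splits exactly into an outer wave, which is entire in $Q$, and an inner wave, which has a branch point at $Q=0$. The solution obeys an inequality that holds at every frequency and source position. It implies that the error on a vanishing charge is at least $2(\sqrt2-1)/\rho$ at SNR $\rho$, so the forecast of Ref.~\cite{Deka} cannot be reached once the source position and arrival time are fitted. We then find the mismatch that replaces that forecast for heavy lenses, with its leading coefficient. The two signs of the charge behave very differently (Table~\ref{tab:rates}).

Section~\ref{sec:model} recalls the lens model, and Section~\ref{sec:exact} solves it. Section~\ref{sec:constraints} presents the limits on the charge, and Section~\ref{sec:conclusion} discusses their scope. The longer proofs are in Appendices~\ref{app:asym}--\ref{app:mismatch}.

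\emph{Notations and Conventions:} We use $G=c=1$. Our $Q$ is the $\widetilde Q$ of Ref.~\cite{Deka}. We write $M(a,b,z)$ for Kummer's function, $L_j$ for the Laguerre polynomials and $\Theta$ for the step function. Standard identities for special functions are taken from Ref.~\cite{DLMF}. Complex powers have their principal values unless they are continued along a stated path. The relation $a\asymp b$ means that $a/b$ lies between two positive constants.

\section{Lensing by a charged compact object}\label{sec:model}

Consider a static lens of mass $M_{\rm L}$ with $-g_{tt}=g^{RR}=1-2M_{\rm L}/R+\mathcal Q/R^2$. Let $\vec x$ and $\vec y$ be a point of the lens plane and the projected source position, in units of the Einstein radius $\xi_0$, and put $r=|\vec x|$, $y=|\vec y|$. In the weak-field and thin-lens approximations the dimensionless time delay is~\cite{Deka}
\begin{equation}\label{eq:phi}
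\phi=\frac{|\vec x-\vec y|^2}{2}-\ln r-\frac Qr,\qquad
Q=\frac{3\pi\mathcal Q}{16\xi_0M_{\rm L}} .
\end{equation}
The lensed strain is $h^L(f)=F\,h^U(f)$, where $h^U$ is the unlensed strain and
\begin{equation}\label{eq:F}
F(w;y,Q)=\frac{w}{2\pi i}\int d^2x\,e^{iw\phi}.
\end{equation}
Here $w=8\pi M^z_{\rm L}f$, and $M^z_{\rm L}$ is the redshifted lens mass. The angular integration gives
\begin{align}
F&=-iw\,e^{iwy^2/2}\int_0^\infty I(r)\,dr,\label{eq:radial}\\
I(r)&=r^{1-iw}e^{-iwQ/r}e^{iwr^2/2}J_0(wyr).\nonumber
\end{align}
As usual, the integral is defined with a vanishing Gaussian convergence factor. Equivalently, the tail of the path is tilted in the direction $e^{i\pi/4}$.

A geometric image lies on the side of the source ($\sigma=+$) or opposite to it ($\sigma=-$). Its radius and unsigned magnification satisfy
\begin{equation}\label{eq:lens}
g(r)\equiv r-\frac1r+\frac Q{r^2}=\sigma y,\qquad
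\mu_\sigma=\frac{r}{y|g'(r)|}.
\end{equation}
For $Q\le0$ the function $g$ is increasing, and there is one minimum and one saddle. These two \emph{outer images} persist at small positive $Q$. We denote their radii by $r_\sigma$, their delays by $\phi_\sigma$, and put $T=\phi_--\phi_+$. In terms of
\begin{equation}
k=\sqrt{1+y^2/4},\qquad t=\frac{y}{2k},
\end{equation}
the uncharged lens has
\begin{gather}
r_\sigma=k(1+\sigma t),\qquad \mu_\sigma=\frac{(1+\sigma t)^2}{4t},\nonumber\\
T=ky+2\,{\rm artanh}\,t.\label{eq:point}
\end{gather}

A small positive charge adds two faint images near $r=Q$, where repulsion cancels attraction. For an aligned source they form a second Einstein ring, as is familiar for naked singularities in geometric optics~\cite{Virbhadra,Wagner}. On this ring both metric perturbations are of order $M_{\rm L}^2/\mathcal Q$. It therefore lies in the weak field for the charges $\mathcal Q\gg M_{\rm L}^2$ that are of interest here.

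\section{Exact computation of the lensing magnification}\label{sec:exact}

Expanding Eq.~\eqref{eq:radial} directly in $Q$ fails, because the integrals do not converge at $r=0$ from the second order on. We avoid this with a loop contour of Hankel's type. Throughout, $p=-iw/2$.

\begin{enumerate}
\item \textsc{Splitting the integral}: Let $C_\epsilon$ be the circle $r=\epsilon e^{i\chi}$, with $\chi$ running from $0$ to $-2\pi$. One such turn multiplies $I$ by $e^{-2\pi w}$. Define
\begin{align}
K_\epsilon&=\frac1{1-e^{-2\pi w}}\int_{C_\epsilon}I\,dr,\nonumber\\
\Fout&=2p\,e^{-py^2}\Big[\int_\epsilon^\infty I\,dr-K_\epsilon\Big],\label{eq:split}\\
\Fin&=2p\,e^{-py^2}\Big[\int_0^\epsilon I\,dr+K_\epsilon\Big].\nonumber
\end{align}
Their sum is $F$. Cauchy's theorem gives $dK_\epsilon/d\epsilon=-I(\epsilon)$, so neither part depends on $\epsilon$.

If $I$ is replaced by $r^{\nu-1}$, with $\nu+iw$ an integer, then $K_\epsilon=-\epsilon^\nu/\nu$. Hence $-K_\epsilon$ supplies the analytic continuation in $\nu$ of $\int_0^\epsilon r^{\nu-1}dr$, and $+K_\epsilon$ supplies that of $\int_\epsilon^\infty r^{\nu-1}dr$. No pole is met, since $w>0$.

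\item \textsc{Outer wave}: On the path of $\Fout$ we have $|r|\ge\epsilon$. The series for $e^{2pQ/r}$ converges uniformly there and can be integrated term by term. By step 1, its $n$th term involves Weber's integral
\begin{equation*}
\int_0^\infty\! r^{\nu-1}e^{-pr^2}J_0(wyr)\,dr
=\frac{\Gamma(\frac\nu2)}{2p^{\nu/2}}M(\tfrac\nu2,1,py^2),
\end{equation*}
continued to $\nu=2+2p-n$. We simplify the outcome with $e^{-z}M(a,1,z)=M(1-a,1,-z)$.

\item \textsc{Inner wave}: On the path of $\Fin$ we have $|r|\le\epsilon$, and we use instead the uniformly convergent series
\begin{equation*}
e^{-pr^2}J_0(wyr)=\sum_{j\ge0}\frac{(-pr^2)^j}{j!}L_j(py^2).
\end{equation*}
Its $j$th term involves
\begin{equation*}
\int_0^\infty r^{\nu-1}e^{-iwQ/r}dr=\Gamma(-\nu)(iwQ)^\nu,
\end{equation*}
continued from $-1<{\rm Re}\,\nu<0$ to $\nu=2+2p+2j$.
\end{enumerate}

These steps prove the following.

\begin{result}\label{res:exact}
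For all $w>0$, $y\ge0$ and real $Q$, the magnification is $F=\Fout+\Fin$, where
\begin{align}
\Fout={}&p^{-p}\sum_{n\ge0}\frac{(2p^{3/2}Q)^n}{n!}\,\Gamma\big(1+p-\tfrac n2\big)\nonumber\\
&\times M\big(\tfrac n2-p,1,-py^2\big),\label{eq:out}\\
\Fin={}&2p\,e^{-py^2}\sum_{j\ge0}\frac{(-p)^j}{j!}L_j(py^2)\nonumber\\
&\times\Gamma(-2-2p-2j)\,(iwQ)^{2+2p+2j}.\label{eq:in}
\end{align}
Both series converge absolutely, and $\Fin=0$ at $Q=0$.
\end{result}

The term $n=0$ is the known point-mass solution~\cite{TakahashiNakamura}. The inner wave is $(iwQ)^{2-iw}$ times an entire function of $Q^2$, so no power series in $Q$ contains it. Since $\arg(iwQ)=\pm\pi/2$, it obeys
\begin{equation}\label{eq:reflection}
\Fin(w;y,-Q)=e^{-\pi w}\Fin(w;y,Q),\qquad Q>0 .
\end{equation}
This identity is the origin of the difference between the two signs of the charge.

We also need the high-frequency behavior, uniformly as $Q\to0$. It is derived in Appendix~\ref{app:asym}. Let $y$ lie in a compact subset of $(0,\infty)$, and let $|Q|\le Q_0$ with $Q_0$ small. The outer wave consists of the two outer images,
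\begin{align}
\Fout&=\sum_{\sigma=\pm}c_\sigma\sqrt{\mu_\sigma}\,e^{iw\phi_\sigma}B_\sigma,\label{eq:outasym}\\
B_\sigma&=1+\frac{i\Delta_\sigma}{w}+O(w^{-2}),\nonumber
\end{align}
with $c_+=1$ and $c_-=-i$. The remainder keeps its order when differentiated with respect to $y$, $Q$ or $\ln w$. The coefficient $\Delta_\sigma$ is Takahashi's correction~\cite{Takahashi}, which in our notation is the value at $r_\sigma$ of
\begin{equation}\label{eq:Delta}
\Delta=\frac1{8rg}-\frac1{8r^2g'}-\frac{g''}{4rg'^2}-\frac{g'''}{8g'^2}+\frac{5g''^2}{24g'^3}.
\end{equation}

For $Q>0$ the inner wave is an echo with delay $\phi_0=y^2/2-1-\ln Q$. Let $w\to\infty$ and $Q\to0^+$. If $wQ$ stays bounded, the whole inner ring contributes coherently:
\begin{equation}\label{eq:ring}
\Fin=\sqrt{2\pi w}\,Q^2e^{iw\phi_0-3\pi i/4}\big[J_0(wQy)+o(1)\big].
\end{equation}
If $wQ\to\infty$, the ring separates into two images:
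\begin{equation}\label{eq:pair}
\Fin=\frac{Q^{3/2}}{\sqrt y}\sum_{\sigma=\pm}\big[-ic_\sigma+o(1)\big]e^{iw\phi^{\rm in}_\sigma},
\end{equation}
where $\phi_\sigma^{\rm in}=\phi_0-\sigma Qy+O(Q^2)$ is independent of $w$. Moreover $\Fin=O(Q^{3/2})$ uniformly in $w\ge1$.

\section{Attainable constraints on the charge from lensing observations}\label{sec:constraints}

As in the main forecast of Ref.~\cite{Deka}, we take the true lens to be uncharged and ask which charges the data can exclude. The noise is stationary and Gaussian with spectral density $S_n$, in a band $0<f_{\rm low}\le f\le f_{\rm upp}<\infty$. The SNR of the lensed signal is $\rho$.

We begin with a limit that needs no asymptotic approximation. It is proved in Appendix~\ref{app:floor}.

\begin{result}\label{res:floor}
At $Q=0$, for all $w>0$ and $y>0$,
\begin{equation}\label{eq:floor}
\Big|\partial_QF+t\,\partial_yF+\frac{iw}{k}F\Big|\le\frac{1+\sqrt2}{2}\,|F| .
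\end{equation}
If the source position and the arrival time are among the unknown parameters, the Cram\'er--Rao error on the charge therefore satisfies
\begin{equation}\label{eq:CR}
\delta Q\ge\frac{2(\sqrt2-1)}{\rho}>\frac{0.82}{\rho}.
\end{equation}
\end{result}

To obtain Eq.~\eqref{eq:CR}, let $e$ be the direction in parameter space along which $Q$, $y$ and the arrival time change at the rates $1$, $t$ and $4M^z_{\rm L}/k$. Multiplying the square of Eq.~\eqref{eq:floor} by $4|h^U|^2/S_n$ and integrating gives $e^{\sf T}\mathcal Ie\le\rho^2(1+\sqrt2)^2/4$, where $\mathcal I$ is the Fisher matrix. The Cauchy--Schwarz inequality then gives $\delta Q^2=(\mathcal I^{-1})_{QQ}\ge1/(e^{\sf T}\mathcal Ie)$.

Since Eq.~\eqref{eq:floor} holds at each frequency, the limit applies to every waveform, detector network and lens mass. It applies even if the lens mass and the source distance are known. At $\rho=100$ it gives $\delta Q>8\times10^{-3}$.

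A Fisher matrix describes only infinitesimal charges. For finite ones we compare the signal with a charged lens of mass $\lambda M^z_{\rm L}$ and source position $y'$, chosen to give the same flux ratio and time delay (Appendix~\ref{app:match}).

\begin{result}\label{res:mimic}
For each $y>0$ there are constants $C,Q_0>0$ with the following property. For every $Q\in(-\infty,Q_0]$ there are positive $A,\lambda,y'$ and a real $\tau$, all independent of frequency, such that for all $w>0$
\begin{multline}\label{eq:mimic}
\left|\frac{Ae^{iw\tau}F(\lambda w;y',Q)}{F(w;y,0)}-1\right|\\
\le C\left[\frac{\min(|Q|,1)}{1+w}+\Theta(Q)|Q|^{3/2}\right].
\end{multline}
\end{result}

To state the consequences, fix a reference frequency $f_0$ and write $u=f/f_0$ and $w=Wu$. Thus $W=8\pi M^z_{\rm L}f_0$ measures the lens mass. Let $\av{\cdot}$ be the average over the band with weight $|h^U|^2/S_n$. Changing the remaining source parameters from their true values $\vec\theta_0$ to $\vec\theta$ multiplies $h^U$ by a function $m(u;\vec\theta)$. The relative distance from the signal to the templates of charge $Q$ is given by
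\begin{equation}\label{eq:D}
\D^2=\inf\frac{\av{|Ae^{iw\tau}m\,F(\lambda w;y',Q)-F(w;y,0)|^2}}{\av{|F(w;y,0)|^2}},
\end{equation}
where the infimum is over $A\in\mathbb C$, $\tau$, $\lambda$, $y'$ and $\vec\theta$. The expected log-likelihood, maximized over these parameters, lies $\rho^2\D^2/2$ below its peak. For small $\D$ the minimized mismatch is $\D^2/2$. Following the usual criterion~\cite{Lindblom}, we call a charge resolvable if $\rho\D\ge1$.

No method of analysis can do much better than this criterion. Take any confidence set for $Q$ with $90\%$ coverage at all parameter values. It excludes $Q$ with probability at most $0.1$ when the data contain a template of charge $Q$. By the Neyman--Pearson lemma, it then excludes $Q$ with probability at most $\Phi(\rho\D-1.28)$ when the data contain the uncharged signal. Here $\Phi$ is the normal distribution function. For $\rho\D<1$ this probability is below $0.4$.

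Result~\ref{res:mimic} thus extends the $1/\rho$ limit to finite charges and to biased estimators, with a constant that depends on $y$. It also gives $\D\le C/w_{\rm low}$ for \emph{all} $Q<0$, where $w_{\rm low}=8\pi M^z_{\rm L}f_{\rm low}$. If $w_{\rm low}>C\rho$ and the lens mass is not known independently, then no negative charge is resolvable, however large.

Our last result gives the distance itself. We make three assumptions.
(i) The parameters $(\lambda,y',\vec\theta)$ range over a compact set on which $\lambda,y'>0$, with $(1,y,\vec\theta_0)$ in its interior.
(ii) The function $m$ and its first two $\vec\theta$-derivatives are continuous, and $\av{|m|^2}>0$.
(iii) The unlensed problem is identifiable and has a nonsingular Fisher matrix. That is, $Ae^{iu\tau}m=1$ only for $(A,\tau,\vec\theta)=(1,0,\vec\theta_0)$, and the functions $1$, $i$, $iu$, $\partial_jm|_{\vec\theta_0}$ are linearly independent over the reals. Both statements refer to the weighted mean square.

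Put $\mu=\mu_++\mu_-$ and $\eta_\sigma=\mu_\sigma/\mu$, using Eq.~\eqref{eq:point}. The waveform and the detector enter the outer contribution through
\begin{equation}
V_1=\av{u^{-2}}-\av{u^2}^{-1}>0
\end{equation}
and through the mean-square distance $V_0$ from $i/u$ to the real span of the functions in (iii). Note that $0\le V_0\le V_1$. Finally, with $\zeta=\sigma t$ and $\ell=T/(2ky)$, define
\begin{align}
\kappa_\sigma&=\frac{\sigma(1-\zeta)}{48k(1+\zeta)^2}\big[3\ell N(\zeta)-(3-\zeta^2)(3+5\zeta)\big],\nonumber\\
N(\zeta)&=3-\zeta+4\zeta^2+22\zeta^3+17\zeta^4+5\zeta^5,\label{eq:kappa}
\end{align}
and $\bar\kappa=\eta_+\kappa_++\eta_-\kappa_-$.

\begin{result}\label{res:sharp}
Fix $y>0$, the source and the detector, and assume (i)--(iii). As $W\to\infty$ and $Q\to0$, at any relative rate,
\begin{equation}\label{eq:sharp}
\D^2=[1+o(1)]\,(\D_{\rm out}^2+\D_{\rm in}^2),
\end{equation}
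where
\begin{align}
\D_{\rm out}^2&=\frac{Q^2}{T^2W^2}\big[\eta_+\eta_-(\kappa_+-\kappa_-)^2V_1+\bar\kappa^2V_0\big],\label{eq:Dout}\\
\D_{\rm in}^2&=\Theta(Q)\,\frac{2\pi Q^4}{\mu}\av{wJ_0^2(wQy)}.\label{eq:Din}
\end{align}
Moreover $\kappa_+>\kappa_-$ for every $y>0$.
\end{result}

The inequality for $\kappa_\sigma$ is proved in Appendix~\ref{app:match}, and Eq.~\eqref{eq:sharp} in Appendix~\ref{app:mismatch}. The uncertainty in the source parameters affects only $V_0$, so it cannot change the scaling. For sufficiently large $W$ and small $|Q|$,
\begin{equation}\label{eq:order}
\D\asymp\frac{|Q|}{W}+\Theta(Q)\min\big(Q^2W^{1/2},|Q|^{3/2}\big).
\end{equation}
Setting $\rho\D=1$ gives Table~\ref{tab:rates}. At fixed large $W$ the threshold is proportional to $1/\rho$, so the power of $\rho$ in Eq.~\eqref{eq:CR} is optimal. For very heavy lenses $\D_{\rm in}^2\simeq2Q^3/(y\mu)$, and at high SNR the threshold for positive charge becomes
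\begin{equation}\label{eq:plateau}
Q\simeq\left[\frac{y^2+2}{2\rho^2\sqrt{y^2+4}}\right]^{1/3}.
\end{equation}
At a given SNR this is independent of the waveform and the detector.

\begin{table}[t]
\caption{Order of the smallest resolvable $|Q|$ at high SNR, for a fixed source position. The parameter $W$ is proportional to the lens mass. The entry ``none'' follows from Result~\ref{res:mimic}, and the others from Result~\ref{res:sharp}.}
\label{tab:rates}
\begin{ruledtabular}
\begin{tabular}{lcc}
Lens mass & $Q<0$ & $Q>0$\\ \hline
$1\ll W\ll\rho^{2/5}$ & $W/\rho$ & $W/\rho$\\
$\rho^{2/5}\ll W\ll\rho^{2/3}$ & $W/\rho$ & $\rho^{-1/2}W^{-1/4}$\\
$\rho^{2/3}\ll W\ll\rho$ & $W/\rho$ & $\rho^{-2/3}$\\
$W\gg\rho$ & none & $\rho^{-2/3}$
\end{tabular}
\end{ruledtabular}
\end{table}

We can now see why varying $Q$ alone gives much smaller numbers. At fixed mass and source position, a charge changes $T$ by $-yQ$. The relative phase of the images changes by $-wyQ$, which suggests the threshold $1/(\rho y\sqrt{\eta_+\eta_-\av{w^2}})$. For $y=1$, $w\simeq10$ and $\rho=100$ this is $3\times10^{-3}$, of the order found in Ref.~\cite{Deka}. (A lens with $M^z_{\rm L}=10^3M_\odot$ has $w\simeq12$ at $100$~Hz.) However, the mass and the source position absorb the changes in both the delay and the flux ratio. The phase that remains is of order $Q/w$, smaller by two powers of $w$.

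For the same example, $T=2.080$, $\eta_+\eta_-=1/9$, $\kappa_+=0.0115$ and $\kappa_-=-0.518$. With $w_{\rm eff}=W/\sqrt{V_1}$, Eq.~\eqref{eq:Dout} places $\D_{\rm out}w_{\rm eff}/|Q|$ between $0.084$ and $0.090$, whatever the source model. For $w_{\rm eff}=10$ and $\rho=100$, the threshold for negative charge is then of order unity, beyond the small-charge regime. For positive charge, Eq.~\eqref{eq:Din} gives about $0.04$. These two estimates use only the leading asymptotic terms. Equation~\eqref{eq:CR} needs no such qualification.

\section{Conclusion}\label{sec:conclusion}

We have solved the diffraction integral of a charged lens for all frequencies, source positions and charges. The solution shows that the Cram\'er--Rao error on a vanishing effective charge always exceeds $0.82/\rho$ when the source position and arrival time are unknown. For heavy lenses we have found the mismatch after all parameters are fitted.

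These results change the prospects described in Ref.~\cite{Deka}. Their conclusion that the electric charge of a distant black hole is out of reach becomes stronger. Their forecast for braneworld charges does not hold, and the bound is lost altogether for heavy lenses, so such searches should favor lenses with moderate $w$. A positively charged object, on the other hand, produces an echo from its inner ring. The echo keeps the threshold at order $\rho^{-2/3}$ for arbitrarily heavy lenses, even though the Fisher information vanishes in that limit.

Our statements concern an isolated, nonspinning lens in the scalar thin-lens approximation. The echo requires the object to be smaller than its inner ring, of radius $3\pi\mathcal Q/(16M_{\rm L})$. The impossibility statements that follow from Result~\ref{res:mimic} hold for any analysis, whereas attainability is meant in the sense of the expected likelihood. We have not evaluated the constant in Result~\ref{res:mimic} or the rate of convergence in Result~\ref{res:sharp}. An external shear can create further bright images and may lift the degeneracy, which would be worth studying next.

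\appendix

\section{Uniform estimates for the magnification}\label{app:asym}

We use the method of stationary phase in its standard form~\cite{Hormander}. Let a smooth real phase and a smooth compactly supported amplitude on $\mathbb R^d$ depend smoothly on parameters in a compact set. If there is no critical point, the integral decays faster than every power of $w$, and we call it negligible. If there is one nondegenerate critical point, with critical value $\phi_c$, the integral is $w^{-d/2}e^{iw\phi_c}$ times a function with an asymptotic series in $1/w$. These statements are uniform, and they survive differentiation with respect to the parameters and $\ln w$.

We restore the polar angle $\vartheta$ in Eq.~\eqref{eq:split}, so that
\begin{equation}
r\partial_r\phi=-1+Q/r-ry\cos\vartheta+r^2 .
\end{equation}

\emph{Outer wave.} Choose $\epsilon$ with $4\epsilon^2+2\epsilon y\le1/4$, and take $Q_0\le\epsilon/4$. Then
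\begin{equation}\label{eq:annulus}
|r\partial_r\phi+1|\le\tfrac12
\end{equation}
for complex $r$ with $\epsilon\le|r|\le2\epsilon$. On $C_\epsilon$ we have $\partial_\chi{\rm Im}\,\phi={\rm Re}(r\partial_r\phi)\le-1/2$, and so ${\rm Im}\,\phi\ge|\chi|/2$. Replacing $(1-e^{-2\pi w})^{-1}$ by $1$ therefore costs a negligible error. After this replacement $\Fout$ is an integral along one path, from $\epsilon e^{-2\pi i}$ around the circle to $\epsilon$ and on to infinity.

Insert a smooth cutoff that equals $1$ on the circle and near $r=\epsilon$, and vanishes for $r\ge2\epsilon$. Integrate this piece by parts repeatedly, using $e^{iw\phi}=(iw\partial_r\phi)^{-1}\partial_re^{iw\phi}$. By Eq.~\eqref{eq:annulus}, each step gains a factor $1/w$. The boundary terms at the corner cancel, because the integrand is analytic there. Those at the starting point are $O(e^{-\pi w})$. The piece is thus negligible. So are its derivatives, which cost only powers of $w$.

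The rest is an integral over the real region $r>\epsilon$. Large $r$ is negligible, by integration by parts with $\partial_r\phi\sim r$. Since $g'>0$ in this region, the only critical points are the two nondegenerate outer images. This gives Eq.~\eqref{eq:outasym}.

To check Eq.~\eqref{eq:Delta}, note that the angular integral leaves an amplitude proportional to $\sqrt r\,[1+i\sigma/(8wry)+\cdots]$ and a radial phase with derivative $g-\sigma y$. For an amplitude $a(r)$, the first relative correction to the radial integral is $i/w$ times
\begin{equation*}
\frac{a''}{2ag'}-\frac{a'g''}{2ag'^2}-\frac{g'''}{8g'^2}+\frac{5g''^2}{24g'^3}.
\end{equation*}
Setting $a=\sqrt r$ and adding $\sigma/(8ry)=1/(8rg)$ gives $\Delta$.

\emph{Inner wave.} For small $Q>0$ choose $\epsilon=4Q$ and put $r=Qs$. Then $\phi=y^2/2-\ln Q+\Psi$, with
\begin{equation*}
\Psi=-\ln s-1/s-Qys\cos\vartheta+Q^2s^2/2 .
\end{equation*}
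Equation~\eqref{eq:annulus} holds for $3\le|s|\le4$. The end of the real segment and the circle are therefore negligible together, as before. A neighborhood of $s=0$ is also negligible: there $\partial_s\Psi\sim s^{-2}$, and integration by parts leaves no boundary terms.

One radial critical point remains. It lies at $s=1+O(Q)$ and has $\partial_s^2\Psi=-1+O(Q)$. Its critical value is $-1-Qy\cos\vartheta+Q^2\Psi_2$, where $\Psi_2$ is smooth in $(\cos\vartheta,y,Q)$. Hence
\begin{multline}
\Fin=\sqrt{2\pi w}\,Q^2e^{iw\phi_0-3\pi i/4}\\
\times\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,a\,e^{-iwQ(y\cos\vartheta-Q\Psi_2)},
\end{multline}
where $a-1$ and its $\vartheta$-derivatives are $O(Q+1/w)$. For bounded $wQ$ this gives Eq.~\eqref{eq:ring}. For $wQ\ge1$ we apply stationary phase in $\vartheta$, with large parameter $wQ$. The only critical points are $0$ and $\pi$, and they give Eq.~\eqref{eq:pair}. The angular integral is always $O((1+wQ)^{-1/2})$, so $\Fin=O(Q^{3/2})$. For $Q<0$, Eq.~\eqref{eq:reflection} then gives
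\begin{equation}\label{eq:inneg}
\Fin=O(e^{-\pi w}|Q|^{3/2}).
\end{equation}

\emph{Arbitrary negative charge.} For $Q\le0$ let $r_E\ge1$ be the zero of $g$, and put $\beta=1-r_E^{-2}=|Q|/r_E^3$. Rescaling $\vec x$ by $r_E$ gives
\begin{equation}\label{eq:rescale}
F(w;y,Q)=r_E^{-iw}\hat F(r_E^2w;y/r_E,\beta),
\end{equation}
where $\hat F$ belongs to the potential $(1-\beta)\ln r-\beta/r$. All negative charges thus lie in the compact family $0\le\beta\le1$.

At small $r$ the corresponding phase satisfies $|r\partial_r\hat\phi|\ge(1-\beta+\beta/r)/2\ge1/2$. Each of its higher derivatives in $\ln r$ is bounded by a constant times $|r\partial_r\hat\phi|$. The measure is $r^2d\ln r\,d\vartheta$, so integration by parts in $\ln r$ shows that the origin is negligible, uniformly in $\beta$. The two-image formula~\eqref{eq:outasym} therefore holds for the whole of $\hat F$, uniformly for $\beta\in[0,1]$ and source positions in a compact subset of $(0,\infty)$.

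\emph{Bounded frequencies.} Substituting $r=s/\sqrt w$ gives
\begin{multline}\label{eq:low}
F=-ie^{iwy^2/2}w^{iw/2}\int_0^\infty ds\,s^{1-iw}J_0(\sqrt w\,ys)\\
\times e^{is^2/2-iw^{3/2}Q/s}.
\end{multline}
Take the path along $[0,1]$ and then along $1+e^{i\pi/4}\mathbb R_+$. The integral and its first derivatives converge absolutely. Thus $F$, $\partial_yF$, $\partial_QF$ and $w\partial_wF$ are bounded when $w$, $y$ and $Q$ are bounded. The same substitution bounds $\hat F$.

\section{A bound valid at every frequency}\label{app:floor}

Here primes denote $d/dy$. Put $z=iwy^2/2$ and
\begin{gather*}
v_a(y)=e^{-z/2}M(a+iw/2,1,z),\\
\mathcal N=p^{-p}\Gamma(1+p)e^{z/2},\qquad
\gamma=\frac{\sqrt p\;\Gamma(\frac12+p)}{\Gamma(1+p)}.
\end{gather*}
Since $\Fin=O(Q^2)$ at fixed $w$, Result~\ref{res:exact} gives, at $Q=0$,
\begin{equation}
F=\mathcal Nv_0,\qquad \partial_QF=-iw\gamma\,\mathcal Nv_{1/2}.
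\end{equation}

Write $v_0=X+iY$ with $X,Y$ real. Kummer's transformation gives $v_1=\overline{v_0}$. The relation $z\partial_zM(a,1,z)=a[M(a+1,1,z)-M(a,1,z)]$ then becomes
\begin{equation}\label{eq:XY}
X'=\frac{2wk^2}{y}Y,\qquad Y'=-\frac{wy}{2}X .
\end{equation}
With $U=X/k$ it follows that $t\,\partial_yF+iwF/k=iw\mathcal NU$. The quantity to be bounded is therefore
\begin{equation}\label{eq:twoterms}
-iw\mathcal N\big[\gamma(v_{1/2}-U)+(\gamma-1)U\big].
\end{equation}

We first compare $v_{1/2}$ with $U$. Let $\mathcal L=\partial_y^2+y^{-1}\partial_y+w^2k^2$. Kummer's equation and Eq.~\eqref{eq:XY} give, respectively,
\begin{equation*}
\mathcal Lv_{1/2}=0,\qquad \mathcal LU=-bU,\qquad b=\frac{3-k^2}{4k^4},
\end{equation*}
and $|b|\le1/2$. So $E=\sqrt y\,(v_{1/2}-U)$ obeys
\begin{equation*}
E''+\Omega^2E=\sqrt y\,bU,\qquad \Omega^2=w^2k^2+\frac1{4y^2}.
\end{equation*}
Both $v_{1/2}$ and $U$ are even analytic functions equal to $1$ at $y=0$, so $E=O(y^{5/2})$. The homogeneous solutions behave at worst like $\sqrt y\ln y$. Variation of constants thus has no boundary term:
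\begin{equation}\label{eq:duhamel}
E(y)=\int_0^yG(y,s)\sqrt s\,b(s)U(s)\,ds .
\end{equation}
Here $G(\cdot,s)$ is the homogeneous solution with $G=0$ and $G'=1$ at $s$.

We bound $G$ by Sonin's classical monotonicity argument. The function $\Omega^2$ is convex. Let $y_*$ be the point where it is smallest on $[s,y]$. On $[s,y_*]$ the quantity $G'^2+\Omega^2G^2$ has derivative $(\Omega^2)'G^2\le0$, so it is at most $1$. On $[y_*,y]$ the quantity $G^2+G'^2/\Omega^2$ has derivative $-(\Omega^2)'G'^2/\Omega^4\le0$. Hence
\begin{equation*}
|G(y,s)|\le\frac1{\Omega(y_*)}\le\frac1{wk(s)}.
\end{equation*}
Equation~\eqref{eq:duhamel} and the Cauchy--Schwarz inequality now give
\begin{equation*}
w^2|v_{1/2}-U|^2\le\int_0^y\frac{sX(s)^2}{4k(s)^4}\,ds .
\end{equation*}
This integral can be done exactly, because Eq.~\eqref{eq:XY} implies
\begin{equation}\label{eq:energy}
(t^2X^2+Y^2)'=(t^2)'X^2=\frac{yX^2}{2k^4}.
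\end{equation}
As $t<1$, we obtain
\begin{equation}\label{eq:first}
w^2|v_{1/2}-U|^2\le\tfrac12(t^2X^2+Y^2)\le\tfrac12|v_0|^2 .
\end{equation}

It remains to bound $\gamma$. The reflection formula gives $|\gamma|^2=\tanh(\pi w/2)<1$. For ${\rm Re}\,p>0$,
\begin{equation*}
\ln\gamma=-\int_0^\infty e^{-ps}\,\frac{\tanh(s/4)}{2s}\,ds .
\end{equation*}
Indeed, both sides vanish as $p\to+\infty$, and their $p$-derivatives agree by Gauss's integral for the digamma function. The factor $\tanh(s/4)/(2s)$ decreases from $1/8$ to $0$. One integration by parts therefore gives $|\ln\gamma|\le1/(4|p|)$, and this extends to imaginary $p$ by continuity. Since ${\rm Re}\ln\gamma\le0$ there,
\begin{equation}\label{eq:second}
|\gamma-1|\le|\ln\gamma|\le\frac1{2w}.
\end{equation}
Inserting Eqs.~\eqref{eq:first} and \eqref{eq:second} and $|U|\le|v_0|$ into Eq.~\eqref{eq:twoterms} proves Eq.~\eqref{eq:floor}.

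\section{Matching a charged lens to an uncharged one}\label{app:match}

We need the first-order changes of the image properties, which are of the kind familiar from weak-deflection lensing~\cite{Keeton}. At $Q=0$, Eq.~\eqref{eq:lens} gives $dr_\sigma=(\sigma r_\sigma^2dy-dQ)/(1+r_\sigma^2)$. Using $r_+r_-=1$ and the stationarity of $\phi$, we find
\begin{align}
d\ln\frac{\mu_+}{\mu_-}&=\frac{8k\,dy+y(y^2+2)\,dQ}{4k^2},\label{eq:dratio}\\
dT&=2k\,dy-y\,dQ .\label{eq:dT}
\end{align}

\emph{Proof of Result~\ref{res:mimic}.} The function $F(w;y,0)$ has no zeros, by Eq.~\eqref{eq:energy}. Its modulus tends to $1$ as $w\to0$, and has lower limit $\sqrt{\mu_+}-\sqrt{\mu_-}>0$ as $w\to\infty$. It is thus bounded away from zero, and it suffices to bound the difference of the two magnifications.

Let $|Q|\le Q_0$. By Eq.~\eqref{eq:dratio} and the implicit function theorem, there is a smooth $y'(Q)$ that keeps $\mu_+/\mu_-$ fixed. Choose $\lambda=T(y,0)/T(y',Q)$. Choose $A$ and $\tau$ to match the amplitude and the delay of the first image. The factors multiplying $B_\sigma$ in Eq.~\eqref{eq:outasym} are then the same for the two lenses, and the $B_\sigma$ differ by $O(|Q|/w)$. Together with the bounds on $\Fin$, this proves Eq.~\eqref{eq:mimic} for $w\ge2$. For $w\le2$ the difference is $O(|Q|)$, by the bounds following Eq.~\eqref{eq:low}.

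For $Q<-Q_0$ we use Eq.~\eqref{eq:rescale}. The rescaled lens has $\hat g=r-(1-\beta)/r-\beta/r^2$, and its magnifications are inversely proportional to
\begin{equation*}
\hat g'/r=r^{-1}+(1-\beta)r^{-3}+2\beta r^{-4},
\end{equation*}
which decreases from $\infty$ to $0$. As the source moves away from the axis, $r_+$ increases from $1$ to $\infty$ and $r_-$ decreases from $1$ to $0$. So $\mu_+/\mu_-$ increases strictly from $1$ to $\infty$. Exactly one source position $\hat y(\beta)$ reproduces the true ratio. It is positive and continuous on $[0,1]$, and so is the corresponding delay $\hat T(\beta)$.

Take $y'=r_E\hat y$ and $\lambda=T/(r_E^2\hat T)$, and match the first image with $A$ and $\tau$. The quantities $A$, $\hat y$ and $\lambda r_E^2$ stay in compact subsets of $(0,\infty)$. By Appendix~\ref{app:asym}, the difference is $O(1/w)$ at large $w$ and bounded otherwise, uniformly in $\beta$. This completes the proof.

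\emph{The coefficients $\kappa_\sigma$.} After the matching, the $1/w$ term in $B_\sigma$ depends on the lens only through $T\Delta_\sigma$. We show that
\begin{equation}\label{eq:kappadef}
\kappa_\sigma=\frac{d(T\Delta_\sigma)}{dQ}\bigg|_{Q=0}\quad\text{at fixed }\mu_+/\mu_- .
\end{equation}
Regard Eq.~\eqref{eq:Delta} as a function of $Q$ and $\zeta=(r^2-1)/(r^2+1)$. At the uncharged images $\zeta=\sigma t$ and $k^2(1-\zeta^2)=1$, and
\begin{align*}
\Delta&=\frac{(3+5\zeta)(1-\zeta)^3}{48\zeta},\\
\partial_\zeta\Delta&=-\frac{(1-\zeta)^2(1+2\zeta+5\zeta^2)}{16\zeta^2},\\
\partial_Q\Delta&=\frac{(1-\zeta)^2(10\zeta^4+4\zeta^3-4\zeta^2-1)}{32k\zeta^2(1+\zeta)} .
\end{align*}
At fixed flux ratio $dy/dQ=-y(y^2+2)/(8k)$, so
\begin{gather*}
\frac{dT}{dQ}=-\frac{y(y^2+6)}4,\qquad
\frac{d\zeta}{dQ}=-\frac{2-3\zeta+2\zeta^2+\zeta^3}{4k},\\
\frac{d\Delta}{dQ}=\frac{(1-\zeta)^2N(\zeta)}{64k\zeta(1+\zeta)} .
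\end{gather*}
Substituting these and $T=4k^2t\ell$ into Eq.~\eqref{eq:kappadef} gives Eq.~\eqref{eq:kappa}.

Now put $s=t^2\in(0,1)$. Equation~\eqref{eq:kappa} gives $\kappa_+-\kappa_-=k^3P/24$, with
\begin{align*}
P={}&3\ell\,(3+16s-36s^2+14s^3-5s^4)\\
&-(9-21s-9s^2+5s^3).
\end{align*}
From Eq.~\eqref{eq:point}, $\ell=1-\sum_{j\ge1}s^j/(4j^2-1)$, so $1-s/2\le\ell\le1-s/3$. Since $P$ is affine in $\ell$, it is enough to check these two endpoints. With $v=1-s$, the values of $P$ there are
\begin{gather*}
\tfrac12s\,(8+38v+56v^2+12v^3+15v^4),\\
sv\,(66-49s+24s^2-5s^3).
\end{gather*}
Both are positive, so $\kappa_+>\kappa_-$.

\section{Minimizing the mismatch}\label{app:mismatch}

Consider any sequence with $W\to\infty$ and $0\ne Q\to0$. It suffices to prove Eq.~\eqref{eq:sharp} along some subsequence. We may thus assume that $Q$ has a fixed sign and that $W|Q|$ has a limit $\Lambda\in[0,\infty]$. We repeatedly use the Riemann--Lebesgue lemma: $\av{a(u)e^{iuL}}\to0$ as $|L|\to\infty$, uniformly for $a$ in a compact set of continuous functions. In particular, the denominator of Eq.~\eqref{eq:D} tends to $\mu$.

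\emph{Coordinates.} Write the outer part of a template as
\begin{equation}\label{eq:template}
m\sum_\sigma c_\sigma\sqrt{\mu_\sigma}\,e^{iuW\phi_\sigma}\,
e^{\alpha_\sigma+i\varphi+iu\tau_\sigma}B_\sigma .
\end{equation}
Here $\mu_\sigma$ and $\phi_\sigma$ belong to the true lens, $B_\sigma$ belongs to the template, and $\varphi=\arg A\in(-\pi,\pi]$. Put $\xi=(\varphi,\alpha_\pm,\tau_\pm,\vec\theta-\vec\theta_0)$. These are coordinates on a fixed neighborhood of $\xi=0$. Indeed, $\alpha_+-\alpha_-$ determines $y'$ by Eq.~\eqref{eq:dratio}, the relation
\begin{equation*}
\lambda T(y',Q)=T+(\tau_--\tau_+)/W
\end{equation*}
determines $\lambda$, and the rest determine $A$ and $\tau$. The point $\xi=0$ is the matched lens of Appendix~\ref{app:match}, so $\D\to0$.

\emph{The best templates approach $\xi=0$.} Choose templates that attain $\D^2$ to within $o(Q^2/W^2)$. By Eq.~\eqref{eq:outasym} and the bounds on $\Fin$, each equals $Am$ times a sum of two exponentials in $u$, up to $o(|A|)$. The separation of their two arrival times diverges. The Riemann--Lebesgue lemma and assumption (ii) then show that $A$ is bounded.

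Pass to a subsequence along which $A$, $y'$ and $\vec\theta$ converge, and each difference between a template arrival time and a true one converges or tends to $\pm\infty$. Terms with a diverging difference become orthogonal. The residual tends to zero, so each true image must stay at a bounded time from a template image. One template image cannot serve for both. As the minimum arrives first in both signals, the paired images have the same $\sigma$. In the limit, $e^{\alpha_\sigma+i\varphi+iu\tau_\sigma}m=1$ for each $\sigma$. Assumption (iii) gives $\xi\to0$.

\emph{Expansion of the residual.} For any sequence with $\xi\to0$, Eqs.~\eqref{eq:outasym} and \eqref{eq:kappadef} give
\begin{equation*}
B_\sigma-B_\sigma^{\rm true}=\frac{iQ\kappa_\sigma}{TWu}
+O\Big(\frac{|\xi|+Q^2}{W}+\frac{|Q|}{W^2}\Big).
\end{equation*}
Uniformly in the band, Eq.~\eqref{eq:template} thus differs from the true signal by
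\begin{equation*}
\sum_\sigma c_\sigma\sqrt{\mu_\sigma}\,e^{iuW\phi_\sigma}R_\sigma+o(|\xi|+|Q|/W),
\end{equation*}
where
\begin{equation*}
R_\sigma=\alpha_\sigma+i\varphi+iu\tau_\sigma
+(\vec\theta-\vec\theta_0)\cdot\partial_{\vec\theta}\,m|_{\vec\theta_0}
+\frac{iQ\kappa_\sigma}{TWu}.
\end{equation*}

To this we must add the inner part of the template. For $Q<0$ it is $o(|Q|/W)$, by Eq.~\eqref{eq:inneg}. For $Q>0$, note that $A,m,\lambda\to1$, $\tau\to0$ and $y'\to y$.

If $\Lambda<\infty$, Eq.~\eqref{eq:ring} shows that the inner part is $Q^2\sqrt W$ times a phase linear in $u$, times a function that tends uniformly to $\sqrt{2\pi u}\,J_0(\Lambda yu)$. If $\Lambda=\infty$, Eq.~\eqref{eq:pair} gives two terms that become orthogonal, with total mean square asymptotic to $2Q^3/y$. The large-argument form of $J_0$ gives the same value for $2\pi Q^4\av{wJ_0^2(wQy)}$. In both cases the mean square is $[1+o(1)]\mu\D_{\rm in}^2$. Also $\phi_0\to\infty$, so the normalized inner part becomes orthogonal to both outer terms.

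The ratio in Eq.~\eqref{eq:D} is therefore
\begin{multline}\label{eq:form}
\av{|\eta_+R_++\eta_-R_-|^2}+\eta_+\eta_-\av{|R_+-R_-|^2}\\
+\D_{\rm in}^2+o\big(|\xi|^2+Q^2/W^2+\D_{\rm in}^2\big),
\end{multline}
where the first line equals $\sum_\sigma\eta_\sigma\av{|R_\sigma|^2}$.

\emph{Minimization.} The first term of Eq.~\eqref{eq:form} involves $\varphi$, $\vec\theta$ and the weighted means of $\alpha_\sigma$ and $\tau_\sigma$. The second involves only $\alpha_+-\alpha_-$ and $\tau_+-\tau_-$. They can be minimized independently, and their minima are the $V_0$ and $V_1$ terms of Eq.~\eqref{eq:Dout}.

By assumption (iii), the first line is at least $\D_{\rm out}^2+c|\xi-\xi_*|^2$, with a fixed $c>0$ and a minimizer $\xi_*=O(|Q|/W)$. Since $\kappa_+>\kappa_-$ and $V_1>0$, we have $\D_{\rm out}\asymp|Q|/W$, so the error term can be absorbed. Applied to the best templates, Eq.~\eqref{eq:form} gives the lower bound in Eq.~\eqref{eq:sharp}. Applied to $\xi=\xi_*$, it gives the upper bound. This proves Result~\ref{res:sharp}.

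\begin{thebibliography}{99}
\bibitem{NakamuraDeguchi} T.~T.~Nakamura and S.~Deguchi, Prog. Theor. Phys. Suppl. \textbf{133}, 137 (1999).
\bibitem{TakahashiNakamura} R.~Takahashi and T.~Nakamura, Astrophys. J. \textbf{595}, 1039 (2003), arXiv:astro-ph/0305055.
\bibitem{Cheung} M.~H.-Y.~Cheung \emph{et al.}, ``The diffraction-lensing interpretation of GW231123 with astrophysical priors,'' arXiv:2607.21834.
\bibitem{Liu} A.~Liu \emph{et al.}, ``On the evidence of lensing in GW231123,'' arXiv:2611.31389.
\bibitem{Deka} U.~Deka, S.~Chakraborty, S.~J.~Kapadia, M.~A.~Shaikh and P.~Ajith, ``Probing charge of compact objects with gravitational microlensing of gravitational waves,'' arXiv:2401.06553.
\bibitem{Dadhich} N.~Dadhich, R.~Maartens, P.~Papadopoulos and V.~Rezania, Phys. Lett. B \textbf{487}, 1 (2000).
\bibitem{Matsunaga} N.~Matsunaga and K.~Yamamoto, JCAP \textbf{01}, 023 (2006).
\bibitem{TambaloMethods} G.~Tambalo, M.~Zumalac\'arregui, L.~Dai and M.~H.-Y.~Cheung, ``Lensing of gravitational waves: efficient wave-optics methods and validation with symmetric lenses,'' arXiv:2210.05658.
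\bibitem{Surrogate} U.~Deka \emph{et al.}, ``Surrogate modeling of gravitational waves microlensed by spherically symmetric potentials,'' arXiv:2501.02974.
\bibitem{Carrillo} M.~Carrillo-Gonz\'alez, A.~Heavens and L.~Whiteway, ``Three-dimensional wave optics for weak-field lensing of gravitational waves,'' arXiv:2607.05491.
\bibitem{GaroffoloPoint} A.~Garoffolo and G.~Tasinato, ``Beyond the point lens: radial structure and the horizon in wave-optics gravitational lensing,'' arXiv:2611.22618.
\bibitem{TambaloHalo} G.~Tambalo, M.~Zumalac\'arregui, L.~Dai and M.~H.-Y.~Cheung, ``Gravitational wave lensing as a probe of halo properties and dark matter,'' arXiv:2212.11960.
\bibitem{Takahashi} R.~Takahashi, ``Quasi-geometrical optics approximation in gravitational lensing,'' Astron. Astrophys. \textbf{423}, 787 (2004), arXiv:astro-ph/0402165.
\bibitem{Choi} H.~G.~Choi, S.~Jung and V.~Takhistov, ``Gravitational wave diffractive images reveal the structure of astrophysical objects,'' arXiv:2610.31441.
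\bibitem{GaroffoloMimic} A.~Garoffolo and G.~Tasinato, ``What a point lens cannot mimic: dark-matter environments of black holes in wave-optics lensing,'' arXiv:2612.24846.
\bibitem{DLMF} F.~W.~J.~Olver \emph{et al.} (eds.), \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Chaps.~5, 10, 13 and 18.
\bibitem{Virbhadra} K.~S.~Virbhadra and G.~F.~R.~Ellis, Phys. Rev. D \textbf{65}, 103004 (2002).
\bibitem{Wagner} J.~Wagner, ``Observables of super-extremal black holes: challenging Cosmic Censorship to comprehend the Cosmological Constant,'' arXiv:2405.08057.
\bibitem{Lindblom} L.~Lindblom, B.~J.~Owen and D.~A.~Brown, Phys. Rev. D \textbf{78}, 124020 (2008).
\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983), Sec.~7.7.
\bibitem{Keeton} C.~R.~Keeton and A.~O.~Petters, Phys. Rev. D \textbf{72}, 104006 (2005).
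\end{thebibliography}

\end{document}
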